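\documentclass[12pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\s}{\mathfrak{s}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\PD}{PD}

\title[Contact invariants and the fundamental cycle]{Contact invariants of singularity links and the fundamental cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(Y,\xi_0)$ be the contact link of a non-rational normal surface singularity, with $Y$ a rational homology sphere. Bodn\'ar and Plamenevskaya showed that the Heegaard Floer invariant $c^+(\xi_0)\in HF^+(-Y)$ is not divisible by $U$. We give a short proof of this theorem that uses neither lattice cohomology nor graded roots. It compares two cobordism maps of a resolution, in $Spin^c$ structures that differ by Artin's fundamental cycle.
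\end{abstract}

\maketitle

\section{Introduction and background}

Let $(\Sigma,0)\subset(\CC^N,0)$ be a normal surface singularity. A small sphere about the origin meets $\Sigma$ in a 3-manifold $Y$, the \emph{link}, and the complex lines tangent to $Y$ form its \emph{canonical} contact structure $\xi_0$. Ozsv\'ath and Szab\'o \cite{OScont} associate to $\xi_0$ a class $c^+(\xi_0)$ in the $\FF[U]$-module $HF^+(-Y)$. Here $\FF=\ZZ/2$; integer coefficients are treated in Remark~\ref{Zcoeffs}. The singularity is \emph{rational} if its geometric genus is zero. Our purpose is to give a simpler proof of the main theorem of \cite{BP}.

\begin{theorem}[Bodn\'ar--Plamenevskaya]\label{main}
Suppose that the normal surface singularity $(\Sigma,0)$ is not rational and that its link $Y$ is a rational homology sphere. Then $c^+(\xi_0)\notin \Im U$.
\end{theorem}

Karakurt \cite{Ka} studied the largest power of $U$ that divides a contact class. With the sign convention of \cite{BP}, this is $ht(\xi)=\sup\{n: c^+(\xi)\in U^n\cdot HF^+(-Y)\}$, and the theorem can be restated as follows.

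\begin{cor}
Under the hypotheses of Theorem~\ref{main}, $ht(\xi_0)=0$.
\end{cor}

Karakurt and \"Ozt\"urk \cite{KO} had obtained this for almost rational singularities, through the isomorphism between Heegaard Floer homology and the homology of a graded root. The general proof in \cite{BP} computes the full image of $c^+(\xi_0)$ in lattice cohomology and carries it through three models of that theory. It then applies N\'emethi's structure theorems for the canonical graded root \cite[Theorems 6.1 and 6.3]{Ne}. When the minimal resolution is not good, a further recursion over the proximity relations among exceptional curves is needed to identify the support of the image with a connected component of a sublevel set.

Our argument replaces these steps by a comparison of two maps. Each cycle $A$ on a good resolution determines a $Spin^c$ structure, and hence a cobordism map $F_A\colon HF^+(-Y)\to HF^+(S^3)$. For the fundamental cycle $Z$, of arithmetic genus $p_a(Z)$, we show that
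$$
U F_0=U^{p_a(Z)}F_Z, \qquad F_0(c^+(\xi_0))\neq 0, \qquad F_Z(c^+(\xi_0))=0.
$$
By Artin's criterion, $p_a(Z)\geq 1$ for a non-rational singularity. So $F_0$ and $U^{p_a(Z)-1}F_Z$ agree on $\Im U$ but differ on $c^+(\xi_0)$, which is the theorem. The first formula comes from following Laufer's algorithm for $Z$. The other two come from the minimal resolution, and blowups cause no difficulty because $Z$ contains every exceptional curve and so survives the blowdown.

The ingredients have all been used before. The relations among the maps $F_A$ are those of Ozsv\'ath and Szab\'o \cite{OSplumb}. Following such relations along Laufer-type sequences is a technique of N\'emethi \cite{Ne}, also used in \cite{KO}. The idea of locating the contact class by means of Plamenevskaya's theorem \cite{Pla} is Karakurt's \cite{Ka}, and \cite{BP} combines it with the blowup formula. What we add is the observation that the two cycles $0$ and $Z$ suffice for every singularity in Theorem~\ref{main}.

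Section~\ref{s:resolutions} recalls the fundamental cycle. The first formula above is proved in Section~\ref{s:maps}, and the other two in Section~\ref{s:contact}, where we complete the proof of Theorem~\ref{main}.

\section{Resolutions and the fundamental cycle}\label{s:resolutions}

From now on, $(\Sigma,0)$ is a singular point whose link is a rational homology sphere. By a resolution we mean the compact complex surface with boundary $Y$ that lies over the part of $\Sigma$ in a small ball. Its exceptional set is connected, the irreducible components of this set form a basis of $H_2$, and the intersection form is negative definite. Every resolution arises from the minimal one, $X_{min}$, by successive blowups of points. See \cite{NeFive} for these standard facts.

Fix a \emph{good} resolution $X$, that is, one whose exceptional curves $E_v$ are smooth and have normal crossings. Since $b_1(Y)=0$, the $E_v$ are spheres and $X$ is their plumbing along a tree. In particular $X$, and therefore every resolution, is simply connected.

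Elements of $H_2(X;\ZZ)=\bigoplus_v \ZZ E_v$ are called \emph{cycles} and are partially ordered by comparing coefficients. The canonical class $K=-c_1(X)$ satisfies $K\cdot E_v=-E_v^2-2$. The arithmetic genus of a cycle is $p_a(A)=1+\frac12(A^2+K\cdot A)$, so
\begin{equation}\label{eq:genus}
p_a(E_v)=0, \qquad p_a(A+E_v)=p_a(A)+A\cdot E_v-1 .
\end{equation}

\begin{theorem}[Artin {\cite[Proposition 2 and Theorem 3]{Ar}}]\label{artin}
Among the cycles $A>0$ with $A\cdot E_v\leq 0$ for all $v$, there is a smallest one, the \emph{fundamental cycle} $Z$. One has $p_a(Z)\geq 0$, with equality if and only if the singularity is rational.
\end{theorem}

Every $E_v$ has positive coefficient in $Z$. Otherwise, by connectedness, some $E_v$ outside the support of $Z$ would meet that support, and then $Z\cdot E_v>0$.

\begin{lemma}[Laufer \cite{La}]\label{laufer}
There are cycles $Z_1,\dots,Z_m=Z$ such that $Z_1$ is one of the curves $E_v$, and for $1\leq i<m$,
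$$
Z_{i+1}=Z_i+E_{v_i} \quad\text{with}\quad Z_i\cdot E_{v_i}\geq 1 .
$$
\end{lemma}

\begin{proof}
Start with any curve $Z_1=E_v\leq Z$. If $0<Z_i<Z$, the minimality of $Z$ provides a curve with $Z_i\cdot E_{v_i}\geq1$. Then $(Z-Z_i)\cdot E_{v_i}<0$. Distinct curves intersect non-negatively, so $E_{v_i}$ occurs in $Z-Z_i$, and $Z_i+E_{v_i}\leq Z$. After finitely many steps we reach $Z$.
\end{proof}

\section{Cobordism maps}\label{s:maps}

Let $V$ be a resolution. With a ball removed, $V$ is a cobordism from $-Y$ to $S^3$, so every $Spin^c$ structure $\s$ on $V$ induces an $\FF[U]$-linear map \cite{OSfour}
$$
F^+_{V,\s}\colon HF^+(-Y)\to HF^+(S^3)=\T^+=\FF[U,U^{-1}]/U\FF[U].
$$
(It is zero on the summands other than that of $\s|_Y$.) Let $\s_V$ be the $Spin^c$ structure of the complex structure. For $A\in H_2(V;\ZZ)$, set
$$
F^V_A=F^+_{V,\,\s_V-\PD(A)} .
$$
The $Spin^c$ structure here is the unique one with first Chern class $c_1(V)-2\PD(A)$. For our fixed good resolution we write $F_A=F_A^X$.

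We use the adjunction relation for spheres, from \cite[Theorem 3.1]{OSsymp} and \cite[Proposition 2.4]{OSplumb}; its short proof is recalled in Remark~\ref{rem:adj}. If $E=E_v$ and $2n=\langle c_1(\s),E\rangle+E^2$, then
\begin{equation}\label{eq:adj}
F^+_{X,\s}=U^{n}F^+_{X,\s+\PD(E)} \ \text{ if } n\geq 0, \qquad
F^+_{X,\s+\PD(E)}=U^{-n}F^+_{X,\s} \ \text{ if } n\leq 0 .
\end{equation}

\begin{lemma}\label{identity}
The fundamental cycle satisfies $UF_0=U^{p_a(Z)}F_Z$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:adj} to $\s=\s_X-\PD(A+E)$. Here
$$
2n=-K\cdot E-2(A+E)\cdot E+E^2=2-2A\cdot E,
$$
and we obtain
\begin{equation}\label{eq:steps}
F_E=UF_0, \qquad\qquad F_A=U^{A\cdot E-1}F_{A+E}\ \text{ if } A\cdot E\geq 1 .
\end{equation}
Now take the sequence of Lemma~\ref{laufer}. By \eqref{eq:genus} and \eqref{eq:steps},
$$
p_a(Z_1)=0, \qquad UF_0=F_{Z_1}, \qquad F_{Z_i}=U^{p_a(Z_{i+1})-p_a(Z_i)}F_{Z_{i+1}},
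$$
and all the exponents are non-negative. Chaining these equalities gives the lemma.
\end{proof}

\begin{remark}\label{rem:adj}
Relation \eqref{eq:adj} follows from formal properties of the cobordism maps. Remove the ball from inside a tubular neighborhood $N$ of $E$, and cut the cobordism along the lens space $\partial N$. The structures $\s$ and $\s+\PD(E)$ agree outside $N$. Since $H^1(\partial N;\ZZ)=0$, the composition law \cite[Theorem 3.4]{OSfour} reduces \eqref{eq:adj} to the same relation for the two maps $\T^+\to\T^+$ induced by $N$. As $N$ is negative definite with $b_1=0$, it induces isomorphisms on $HF^\infty$ \cite[proof of Theorem 9.6]{OSabs}. Both maps are therefore onto and, being homogeneous, are powers of $U$. Finally, $c_1(\s+\PD(E))^2-c_1(\s)^2=8n$, so by the degree formula \cite[Theorem 7.1]{OSfour} the exponent for $\s$ is that for $\s+\PD(E)$ plus $n$.
\end{remark}

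\section{The contact invariant and blowdowns}\label{s:contact}

Write $c=c^+(\xi_0)$. We need three general results.

\begin{enumerate}
\item[(a)] The complex structure on $X_{min}$ can be deformed to a Stein structure filling $(Y,\xi_0)$ \cite{BO}. The $Spin^c$ structure of this filling is thus $\s_{X_{min}}$.

\item[(b)] If $(V,J)$ is a Stein filling of $(Y,\xi)$, then $F^+_{V,\s}(c^+(\xi))$ is non-zero when $\s$ is the $Spin^c$ structure of $J$, and is zero for every other $\s$. This is due to Plamenevskaya \cite[Theorem 4]{Pla}; for the statement with arbitrary $\s$, see \cite[Theorem 1.3]{HT}.

\item[(c)] Let $V'=V\#\overline{\mathbb{CP}}{}^2$, with exceptional sphere $D$. If $\s'$ agrees with $\s$ away from $D$ and $\langle c_1(\s'),D\rangle=2a+1$, then $F^+_{V',\s'}=U^{a(a+1)/2}F^+_{V,\s}$. This is the blowup formula \cite[Theorems 3.4 and 3.7]{OSfour}.
\end{enumerate}

\begin{lemma}\label{values}
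We have $F_0(c)\neq 0$ and $F_Z(c)=0$.
\end{lemma}

\begin{proof}
Let $\beta\colon V'\to V$ be a single blowup of a resolution, with exceptional curve $D$, and let $A\in H_2(V';\ZZ)$. Away from $D$, the structure $\s_{V'}-\PD(A)$ agrees with $\s_V-\PD(\beta_*A)$. Its first Chern class takes the value $1-2A\cdot D$ on $D$. By (c), $F_A^{V'}$ is a non-negative power of $U$ times $F^V_{\beta_*A}$, and the exponent is zero when $A=0$. Iterating along the blowdown $\pi\colon X\to X_{min}$, we get
$$
F_0=F_0^{X_{min}}, \qquad F_Z=U^kF^{X_{min}}_{\pi_*Z}\quad\text{for some } k\geq 0 .
$$

Since the point is singular, $X_{min}$ contains an exceptional curve. Its strict transform has positive coefficient in $Z$, so $\pi_*Z\neq0$. The intersection form is definite, so $\PD(\pi_*Z)\neq 0$ in $H^2(X_{min};\ZZ)$ as well. Now (a) and (b) give $F_0^{X_{min}}(c)\neq0$ and $F^{X_{min}}_{\pi_*Z}(c)=0$.
\end{proof}

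\begin{proof}[Proof of Theorem~\ref{main}]
The singularity is not rational, so $p=p_a(Z)\geq1$ by Theorem~\ref{artin}. If $c=Ux$, then Lemmas~\ref{identity} and~\ref{values} give
$$
0\neq F_0(c)=UF_0(x)=U^{p}F_Z(x)=U^{p-1}F_Z(c)=0,
$$
a contradiction.
\end{proof}

\begin{example}
The singularity $x^2+y^3+z^7=0$ has a good resolution in which a $(-1)$-curve $E_0$ meets disjoint curves $E_1,E_2,E_3$ of squares $-2,-3,-7$. Here $Z=6E_0+3E_1+2E_2+E_3$ and $p_a(Z)=1$, so $UF_0=UF_Z$. Blowing down $E_0,E_1,E_2$ gives the minimal resolution. It is not good: its exceptional set is a cuspidal curve $C$ of square $-1$. We have $\pi_*Z=C$, and $\s_{X_{min}}-\PD(C)$ is the conjugate of $\s_{X_{min}}$. The maps of these two conjugate structures agree on $\Im U$, and only one of them is non-zero on $c$.
\end{example}

\begin{remark}\label{Zcoeffs}
Theorem~\ref{main} implies its analogue over $\ZZ$. Reduction modulo $2$ is a $U$-equivariant map $HF^+(-Y;\ZZ)\to HF^+(-Y;\FF)$ that takes the integral contact class, with either sign, to $c$. If the integral class were divisible by $U$, then $c$ would be too.
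\end{remark}

\end{document}
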